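\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\title{A Short Proof of the Additivity of Newton--Okounkov Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of Wilms's theorem that Newton--Okounkov bodies, for a suitable flag, are Minkowski additive on two-dimensional subcones of the ample cone. We move one effective divisor along a line segment and check only the two endpoints. This removes the slice formula and restricted Newton--Okounkov bodies from the argument.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a projective variety of dimension $d$ over an algebraically closed field of arbitrary characteristic. Varieties are reduced and irreducible, but need not be normal. A chain of closed subvarieties
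$$Y_\bullet\colon\qquad X=Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_d=\{p\}$$
is an \emph{admissible flag} if $p$ is a regular point of each $Y_i$. Extending a construction of Okounkov \cite{Oko96}, Lazarsfeld--Musta\c{t}\u{a} \cite{LM09} and Kaveh--Khovanskii \cite{KK12} attach to such a flag and a big line bundle $N$ a convex body $\Delta_{Y_\bullet}(N)\subseteq\mathbb{R}^d$. With line bundles written additively, one always has
\begin{align}\label{equ_inclusion}
\Delta_{Y_\bullet}(N_1)+\Delta_{Y_\bullet}(N_2)\subseteq\Delta_{Y_\bullet}(N_1+N_2).
\end{align}
The inclusion can be strict. Wilms \cite{Wil25} found cones on which it is an equality, for flags of the following kind.

\begin{Def}\label{def_corresponds}
An admissible flag $Y_\bullet$ \emph{corresponds to} a $\mathbb{Q}$-line bundle $L$ if, for each $0\le i\le d-2$, the subvariety $Y_{i+1}$ is a Cartier divisor on $Y_i$ and
$$L|_{Y_i}\equiv r_i\mathcal{O}_{Y_i}(Y_{i+1})\qquad\text{for some }r_i\in\mathbb{Q}.$$
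\end{Def}

Here $\equiv$ is numerical equivalence. The $r_i$ may be zero or negative, so the flag then corresponds to every rational multiple of $L$ as well. Inside the ample cone $\mathrm{Amp}(X)\subseteq N^1(X)_{\mathbb{R}}$, put
$$C_L(M)=(\mathbb{R}L+\mathbb{R}_{\ge0}M)\cap\mathrm{Amp}(X).$$
The purpose of this note is to give a simpler proof of the main theorem of \cite{Wil25}.

\begin{Thm}[Wilms]\label{thm_main}
Let $L$ and $M$ be $\mathbb{Q}$-line bundles on a projective variety $X$, and suppose that the admissible flag $Y_\bullet$ corresponds to $L$. Then any two classes $N_1,N_2\in C_L(M)$ satisfy
$$\Delta_{Y_\bullet}(N_1+N_2)=\Delta_{Y_\bullet}(N_1)+\Delta_{Y_\bullet}(N_2).$$
\end{Thm}

The idea is as follows. After perturbing and rescaling, the two classes differ by a multiple of $Y_1$. Take an effective $\mathbb{Q}$-divisor whose class lies between them, and vary its coefficient along $Y_1$. Its class and its valuation vector both move linearly. In either direction, we stop when we reach one of the two given classes or when the coefficient drops to zero. In the first event there is nothing to prove. In the second, the divisor restricts to $Y_1$, where induction applies. Convexity then takes care of the divisor we started with.

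The proof in \cite[Section 3]{Wil25}, the only earlier one we know in this generality, decomposes the slices of $\Delta_{Y_\bullet}(N_1+N_2)$ by separate computations in two ranges. Both computations rest on the slice formula \cite[Theorem 4.26]{LM09}, and so on the theory of bodies of restricted linear series. From that proof we keep the reduction to rational classes, the induction on the dimension, and the lifting of sections by Serre vanishing. The endpoint argument replaces the two computations together with the slice formula behind them. We also need neither the volume formula nor bodies of classes that are not ample. The only theorem on Newton--Okounkov bodies that we quote is their continuous extension to real classes, which the statement of Theorem \ref{thm_main} already presupposes.

Additivity results for particular varieties were obtained earlier for surfaces \cite{LS14}, toric varieties \cite{PSU13} and Bott--Samelson varieties \cite{Kir18}. Closest to our use of convexity is the work of Sawin and Schmitz \cite[Section 1]{SS16}. They assume that the global Newton--Okounkov cone is rational polyhedral, deduce additivity on chambers from its faces, and induct by following a line to the boundary of a chamber. Here no polyhedrality is available, and the lines are supplied by the flag. The effect on the bodies of adding multiples of $Y_1$ is well known, see \cite[Proposition 1.6]{KL15}.

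\section{Newton--Okounkov Bodies}\label{sec_okounkov}
This section contains the definition of the bodies and the standard facts that we use. We work with divisors instead of sections, as is done for instance in \cite[Section 2.4]{JL23}. A \emph{$\mathbb{Q}$-divisor} is a rational multiple of a Cartier divisor. It is \emph{effective} if it is a positive rational multiple of an effective Cartier divisor.

Fix an admissible flag $Y_\bullet$, and let $z_i$ be a local equation of $Y_i$ in $Y_{i-1}$ at $p$. For a Cartier divisor $D$ with local equation $f_0$ at $p$, define successively
$$\nu_i(D)=\mathrm{ord}_{Y_i}(f_{i-1}),\qquad f_i=\bigl(z_i^{-\nu_i(D)}f_{i-1}\bigr)\big|_{Y_i}\qquad(1\le i\le d).$$
Other choices of equations change each $f_i$ by a unit at $p$. Hence $\nu=(\nu_1,\dots,\nu_d)$ is well defined. It is additive in $D$, so it extends linearly to $\mathbb{Q}$-divisors. The Newton--Okounkov body of an ample $\mathbb{Q}$-line bundle $N$ is
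$$\Delta(N)=\Delta_{Y_\bullet}(N)=\overline{\mathrm{conv}}\,\{\nu(D)\mid D\text{ effective},\ D\sim_{\mathbb{Q}}N\}.$$
For $d=0$ this is the point $\mathbb{R}^0$. Adding divisors gives (\ref{equ_inclusion}), and scaling them gives $\Delta(cN)=c\Delta(N)$ for $c\in\mathbb{Q}_{>0}$. By \cite[Theorem B]{LM09}, the assignment $N\mapsto\Delta(N)$ extends to a map from $\mathrm{Amp}(X)$ to compact convex sets which is continuous for the Hausdorff metric. This extension defines the body of a real ample class.

Let $d\ge1$, and write $\nu'$ and $\Delta'$ for the valuation and the bodies of the flag $Y_1\supsetneq\dots\supsetneq Y_d$ on $Y_1$. Let $D$ be an effective $\mathbb{Q}$-divisor on $X$. If $\nu_1(D)=0$, then $D|_{Y_1}$ is an effective $\mathbb{Q}$-divisor, and by definition
\begin{align}\label{equ_restriction}
\nu(D)=\bigl(0,\nu'(D|_{Y_1})\bigr).
\end{align}
If $Y_1$ is a Cartier divisor, then
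\begin{align}\label{equ_effective}
D+cY_1\text{ is effective for every rational }c\ge-\nu_1(D).
\end{align}
Indeed, the local equations of an effective Cartier divisor with $\nu_1>0$ lie in the ideal of $Y_1$, so it stays effective when $Y_1$ is subtracted. Repeating this for a multiple of $D$ shows that $D-\nu_1(D)Y_1$ is effective.

Both parts of the next lemma are known, compare \cite[Proposition 4.1]{LM09}, \cite[Lemma 8]{AKL14} and \cite[Section 2]{Wil25}. We include the proofs for completeness.

\begin{Lem}\label{lem_basic}
Let $N$ be an ample $\mathbb{Q}$-line bundle on $X$.
\begin{enumerate}
\item[(i)] If $D\equiv N$ is an effective $\mathbb{Q}$-divisor, then $\nu(D)\in\Delta(N)$.
\item[(ii)] If $d\ge1$, then $\{0\}\times\Delta'(N|_{Y_1})\subseteq\Delta(N)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $0<\epsilon<1$ be rational. Ampleness is a numerical property \cite{Kle66}, so $N-(1-\epsilon)D\equiv\epsilon N$ is ample. It is therefore $\mathbb{Q}$-linearly equivalent to an effective $\mathbb{Q}$-divisor $H$ that avoids $p$. Then $(1-\epsilon)\nu(D)=\nu((1-\epsilon)D+H)\in\Delta(N)$, and we let $\epsilon\to0$.

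(ii) Let $D'\sim_{\mathbb{Q}}N|_{Y_1}$ be effective. For $m$ sufficiently large and divisible, $mD'$ is the divisor of a section of $mN|_{Y_1}$, and $H^1(X,\mathcal{I}_{Y_1}\otimes mN)=0$ by Serre vanishing \cite[Theorem III.5.2]{Har77}. The section thus lifts to a section $\sigma$ of $mN$. By (\ref{equ_restriction}) we get $(0,\nu'(D'))=\nu(\frac1m\mathrm{div}\,\sigma)\in\Delta(N)$. Now take the closed convex hull.
\end{proof}

\section{The Additivity of $\Delta_{Y_\bullet}$}\label{sec_additivity}
We first treat a segment of ample classes parallel to $L$. Theorem \ref{thm_main} will follow by rescaling.

\begin{Pro}\label{pro_segment}
Let $A_0$ and $A_1$ be ample $\mathbb{Q}$-line bundles on $X$ such that $Y_\bullet$ corresponds to $A_1-A_0$. For $0\le t\le1$ put
$$A_t=(1-t)A_0+tA_1,\qquad K_t=(1-t)\Delta(A_0)+t\Delta(A_1).$$
Then $\Delta(A_t)\subseteq K_t$ for every rational $t\in[0,1]$.
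\end{Pro}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$, the divisor $Y_1$ is Cartier and $A_1-A_0\equiv rY_1$ for some $r\in\mathbb{Q}$. This is part of Definition \ref{def_corresponds} if $d\ge2$. If $d=1$, it holds with $r=\deg(A_1-A_0)$, because $Y_1$ is a regular point.

Since $K_t$ is closed and convex, it suffices to show $\nu(D)\in K_t$ for each effective $D\sim_{\mathbb{Q}}A_t$. The set
$$I=\{s\in[0,1]\mid\nu_1(D)+(s-t)r\ge0\}$$
is a closed interval, possibly a single point. It contains $t$ and has rational endpoints. For rational $s\in I$, the $\mathbb{Q}$-divisor
$$D_s=D+(s-t)rY_1\equiv A_s$$
is effective by (\ref{equ_effective}). The point $(s,\nu(D_s))$ depends affinely on $s$. The set $\{(s,x)\mid 0\le s\le 1,\ x\in K_s\}$ is convex, being the convex hull of $\{0\}\times\Delta(A_0)$ and $\{1\}\times\Delta(A_1)$. As $D_t=D$, we therefore only have to check that $\nu(D_s)\in K_s$ when $s$ is an endpoint of $I$.

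If $s\in\{0,1\}$, then $K_s=\Delta(A_s)$ and Lemma \ref{lem_basic}(i) applies. At any other endpoint the inequality defining $I$ is an equality, which says that $\nu_1(D_s)=0$. So $D_s|_{Y_1}\equiv A_s|_{Y_1}$ is effective. The bundles $A_0|_{Y_1}$ and $A_1|_{Y_1}$ are ample, and the flag on $Y_1$ corresponds to their difference. Hence
\begin{align*}
\nu(D_s)&\in\{0\}\times\Delta'(A_s|_{Y_1})&&\text{by (\ref{equ_restriction}), Lemma \ref{lem_basic}(i)}\\
&\subseteq\{0\}\times\bigl((1-s)\Delta'(A_0|_{Y_1})+s\Delta'(A_1|_{Y_1})\bigr)&&\text{by induction}\\
&\subseteq K_s&&\text{by Lemma \ref{lem_basic}(ii).}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $N_i=\lambda_iL+\mu_iM$ with $\mu_i\ge0$. The ample cone is open, and both sides of the asserted equality are continuous in $(N_1,N_2)$. So we may take the $\lambda_i$ and $\mu_i$ rational, with $\mu_i>0$. Then $A_0=N_1/\mu_1$ and $A_1=N_2/\mu_2$ are ample and differ by a rational multiple of $L$. Proposition \ref{pro_segment} with $t=\mu_2/(\mu_1+\mu_2)$ gives
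$$\Delta(N_1+N_2)=(\mu_1+\mu_2)\Delta(A_t)\subseteq\mu_1\Delta(A_0)+\mu_2\Delta(A_1)=\Delta(N_1)+\Delta(N_2).$$
The opposite inclusion is (\ref{equ_inclusion}).
\end{proof}

\end{document}
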